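# On the connectivity of complex affine hypersurfaces: a logarithmic bound

Claude

*Autonomous unpublished manuscript*

Let $f\in\mathbb C[x_0,\dots,x_n]$ be nonconstant, with gradient $\partial f$, critical set $\Sigma(f)$ and fibers $X_c=f^{-1}(c)$. Put $\Sigma_c=\Sigma(f)\cap X_c$. Given positive integer weights ${\bf w}=(w_0,\dots,w_n)$ and $s\in\mathbb C^*$, write
$$s*x=(s^{w_0}x_0,\dots,s^{w_n}x_n),\qquad f^s(x)=f(s*x).$$

Consider sequences $a_j\to a$ in $\mathbb C^{n+1}$ and $s_j\to\infty$ in $\mathbb C^*$ such that $y_j=f^{s_j}(a_j)$ tends to $c$. Let $\xi_j$ be the gradient of $f^{s_j}$ at $a_j$. We define two sets of limits $a$:

- $a\in M_c$ if the sequences can be chosen with $\xi_j\to0$;
- $a\in L_c$ if they can be chosen with $y_j\ne c$ and with the logarithmic gradients $\xi_j/(y_j-c)$ bounded.

The sets $L_c\subset M_c$ are constructible weighted cones. The larger one records the directions in which the weighted Malgrange condition fails. We set $\dim\emptyset=-1$.

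**THEOREM 1**

*The fiber $X_c$ is $(n-1-k_c)$-connected, where*
$$k_c=\max_{b\neq c}\ \max\{\dim L_c,\ \dim\Sigma_b,\ \dim M_b-1\}.$$

The singular locus of $X_c$ itself does not appear in this bound.

There is an explicit version which uses only two terms of $f$, and which allows some weights to be zero. Write $f=f_0+\dots+f_e+f_d$, with $f_i$ weighted homogeneous of degree $i$, $f_d\ne0$ and $0<e<d$. Let $S(f)=\{\partial f_d=0,\ f_e=0\}$. Let $T(f)$ be the algebraic set of points $a$ such that
$$\partial f_d(a)=0\quad\text{and}\quad \partial f_e(a)=\lim\mu_j\,\partial f_d(a_j)\ \text{ for some } a_j\to a,\ \mu_j\in\mathbb C .$$

**THEOREM 2**

*Let the weights be nonnegative integers and let $k=\dim T(f)$.*

*(i) We have $T(f)\subset S(f)$ and $\dim\Sigma(f)\le k$. For positive weights, $M_c\subset T(f)$ for all $c$.*

*(ii) Every fiber of $f$ is $(n-1-k)$-connected.*

*(iii) If $\dim\Sigma(f)<k$, the general fiber is $(n-k)$-connected.*

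Each of the three terms in $k_c$ is sharp, as are (ii) and (iii). Theorem 2 fails as soon as one weight may be negative. These facts are proved in the Remarks.

Dimca and Păunescu [DP], extending [D1], proved the inequality in (i) and part (ii) for positive weights, with $S(f)$ in place of $T(f)$. With $S(f)$, part (iii) is due to Siersma and Tibăr [ST] for the usual weights and $e=d-1$, and to Libgober and Tibăr [LT] for positive weights.

The best earlier bounds known to us use the dimension $\sigma$ of the singular locus of $f$ in a compactification, points at infinity included. The general fiber is $(n-1-\sigma)$-connected, and one loses 1 for the other fibers; see [ST], [T1, Thm. 5.5], [T2] and [LT]. Maxim and Messina [MM] survey and refine these bounds in rational cohomology, taking as singular locus the support of the vanishing cycles on the closure of the graph. They show that nothing is lost for $X_c$ if the part at infinity of this support over $c$ has dimension less than $\sigma$.

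For the usual weights that part is the projectivization of $M_c$, by the work of Parusiński [P]. So Theorem 1 contains these vanishing ranges, and for a general fiber it is essentially their homotopy form. The main gain concerns special fibers: one always has $\sigma\ge\dim\Sigma_c$, while $k_c\le0$ is possible even when $\dim\Sigma_c=n-1$. Tibăr [T2, §3] did allow one arbitrarily singular member in a pencil, but his conclusion concerns a tube around that member. The cone $L_c$ controls the passage from the tube to the fiber.

Our proof applies Morse theory to $\log|f|$, in the tradition of Andreotti–Frankel [AF], Bott [Bo] and Hamm [H]. Instead of slicing, we add a term with Levi form of small rank, first with a small coefficient and then with a large one. We finish with Łojasiewicz's retraction along gradient lines [Lo]. The weights are handled through the embedding used in [DP].

**Example 1.**

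Take the usual weights, any form $f_d\ne0$ and any $0<e<d$. Then $T(f)\subset\{0\}$ for a general form $f_e$.

Indeed, the closure of $\{(x,\mu\,\partial f_d(x))\}$ is irreducible of dimension $n+2$, so its part over $\{\partial f_d=0\}$ has dimension at most $n+1$. For $a\neq0$ the linear map $f_e\mapsto\partial f_e(a)$ is onto $\mathbb C^{n+1}$. Hence the set of pairs $(a,f_e)$ with $0\ne a\in T(f)$ has dimension at most that of the space of forms $f_e$. Its nonempty fibers over this space have positive dimension, so the general fiber is empty.

All fibers of $f$ are therefore bouquets of $n$-spheres, whatever the lower terms. If $f_d$ has a multiple factor, then $\dim S(f)\geq n-1$, and [DP] gives at most connectedness.

**Example 2.**

Let $p(x_1,\dots,x_n)$, $n\geq2$, be a polynomial as in Example 1, and let $f=x_0^3+p^2$. The fiber $X_0$ is singular in codimension one. So $\sigma\ge n-1$ in every compactification, and the bounds recalled above give at most connectedness. The general fiber is indeed not simply connected, since it maps onto a curve of genus one.

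Nevertheless $k_0\le0$ for the usual weights, so $X_0$ is a bouquet of $n$-spheres. The critical points outside $X_0$ satisfy $x_0=0$ and $\partial p=0$, so they are finite in number. Along a sequence defining a point $a\in M_b$ we have $s^3x_0^2\to0$, whence $a_0=0$ and $(p^s)^2\to b$. If $b\ne0$, this forces $\partial p^s\to0$, so $a=0$.

For $a\in L_0$ we have moreover $s^3x_0^2=O(f^s)$, so that $f^s\sim(p^s)^2$. Then $p^s\partial p^s=O(f^s)$ gives $\partial p^s\to0$, and again $a=0$.

The method works for any number of equations. For a polynomial map $f:\mathbb C^{n+1}\to\mathbb C^r$, let $\Sigma_c$ be the set of points of $X_c$ where the Jacobian matrix has rank less than $r$. To the sequences above add unit vectors $\lambda_j\in\mathbb C^r$, and let $\xi_j$ be the gradient of $\lambda_j\cdot f^{s_j}$ at $a_j$, the dot being bilinear. Define $M_c$ by the condition $\xi_j\to0$, and $L_c$ by
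$$y_j\ne c,\qquad |\xi_j|+|y_j-c|=O\big(|\lambda_j\cdot(y_j-c)|\big).$$
For $r=1$ these are the previous sets. Define $k_c$ by the same formula as before.

**THEOREM 3**

*The fiber $X_c$ of a polynomial map $\mathbb C^{n+1}\to\mathbb C^r$ is $(n-r-k_c)$-connected.*

**Corollary.**

*(i) Take positive weights and an integer $\delta>0$. Let $f=(p_1,\dots,p_r)$, where $p_i=F_i+G_i+(\text{terms of degree}<d_i-\delta)$, and $F_i$, $G_i$ are weighted homogeneous of degrees $d_i$ and $d_i-\delta>0$. Let $S$ be the set of common zeros of the $F_i$ at which the $r$ vectors $(\partial F_i,G_i)$ are linearly dependent. Then every fiber of $f$ is $(n-r-\dim S)$-connected.*

*(ii) Let $V\subset\mathbb P^{n+r}$ be a complete intersection defined by $r$ forms of degrees greater than $d$, and let $V_{sing}$ be the subset where their Jacobian has rank less than $r$. For any hypersurface $H$ of degree $d$, the pair $(\mathbb P^{n+r}\setminus H,\,V\setminus H)$ is $(n-1-\dim(V_{sing}\cap H))$-connected.*

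For $r=1$, part (i) is the connectivity theorem of [DP]. For $V_{sing}$ finite and disjoint from $H$, higher connectivity of the kind in (ii) was discovered by Dimca [D2].

## *A Lefschetz type statement*

Let $U\subset\mathbb C^N\subset\mathbb P^N$ be a smooth closed subvariety of $\mathbb C^N$ of pure dimension $m$. Let $f:U\to\mathbb C^r$ be a regular map and $X=f^{-1}(0)$. Put $\rho=(1+|x|^2)^{1/2}$ and give $U$ the metric $\|v\|=|v|/\rho$. It is complete and dominates the Fubini–Study metric. Gradients and norms of covectors will refer to this metric.

Put $u=\log|f|$, with the value $-\infty$ on $X$. We consider limits in $\mathbb P^N$ of sequences in $U\setminus X$.

- $K$ is the closure of the set of limits of sequences along which $u$ is bounded and $\|du\|\to0$.
- $L$ is the closure of the set of limits of sequences along which $u\to-\infty$ and $\|du\|$ is bounded.

**Proposition.**

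*Let $k\geq 0$. Suppose there are $k+1$ linear forms on $\mathbb P^N$ with no common zero on $K$, and $k$ linear forms with no common zero on $L$ (for $k=0$ this means $L=\emptyset$). Then $(U,X)$ is $(m-r-k)$-connected. If $K=L=\emptyset$, it is $q$-connected for all $q$.*

We need two lemmas. The first collects gradient inequalities of a known type; for (a) compare [DG].

**Lemma 1.**

*There are positive constants $\delta_0,\kappa_0,\theta,\nu$ such that*

*(a) $\|du\|\ge\kappa_0$ where $0<|f|\le\delta_0$;*

*(b) $1+\|du\|\ge\kappa_0(\rho^\nu|f|)^{-\theta}$ on $U\setminus X$.*

*Proof of Lemma 1.*

The functions $|f|$ and $\|du\|$ are semialgebraic. Let $\gamma(\tau)$, $0<\tau\ll1$, be a semialgebraic arc in $U\setminus X$ along which $f\to0$ as $\tau\to0$. Puiseux expansions give $(u\circ\gamma)'\sim\alpha/\tau$ with $\alpha>0$, and $\|\gamma'\|=O(1/\tau)$. Since $|(u\circ\gamma)'|\le\|du\|\,\|\gamma'\|$, the norm $\|du\|$ cannot tend to 0 along $\gamma$. The curve selection lemma, applied in $\mathbb P^N\times\mathbb R^2$ to the graph of $(|f|,\|du\|)$, now gives (a).

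If $\gamma$ converges to a point of $X$, then $\|\gamma'\|=o(1/\tau)$, so $\|du\|\to\infty$ along $\gamma$. By curve selection again, $\varphi=(1+\|du\|)^{-1}$ extends continuously by 0 over $X$. Łojasiewicz's theorem [BCR, 2.6.6] says that a power of $\varphi$ is the product of $|f|$ with a continuous semialgebraic function on $U$. As $U$ is closed, that function has polynomial growth [BCR, 2.6.2]. This gives (b). ∎

**Lemma 2.**

*Let $h$ be the sum of $u$ and a smooth real function on $U$. Let $\alpha<\beta$ be regular values of $h$, and put $W=\{\alpha\le h\le\beta\}$. Assume that*

*(a) $\|dh\|$ has a positive lower bound on $W$ outside a compact set;*

*(b) at each point of a neighborhood of the critical set of $h$ in $W$, the Levi form of $h$ vanishes on a complex subspace of dimension $q$.*

*Then $(\{h\le\beta\},\{h\le\alpha\})$ is $(q-1)$-connected.*

*Proof of Lemma 2.*

The critical set in $W$ is compact. Choose a cutoff function equal to 1 near it, with compact support in $\{\alpha<h<\beta\}$. Add to $h$ the product of this cutoff with the real part of a small general linear form on $\mathbb C^N$. The two sublevel sets do not change. The new critical points lie where the cutoff is 1 and (b) holds, and the Levi form is unchanged there. By Sard's theorem they are nondegenerate, hence finite in number.

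The set $W$ is closed in a complete manifold, so by (a) the usual Morse theory applies [Pa]. Thus $\{h\le\beta\}$ is obtained from $\{h\le\alpha\}$, up to homotopy, by attaching one cell for each critical point, of dimension equal to its index.

Let $Q$ be the Hessian at such a point and $E$ the subspace in (b). Then $Q(v)+Q(iv)=0$ for $v\in E$. If $Q$ is positive definite on a real subspace $P$, then $P\cap E$ meets $i(P\cap E)$ only in 0. Hence $\dim_{\mathbb R}(P\cap E)\le q$ and $\dim_{\mathbb R}P\le2m-q$. So the index is at least $q$. ∎

*Proof of the Proposition.*

Let $l$ be a tuple of linear forms, possibly empty, and $V$ an open neighborhood of $\{l=0\}$ in $\mathbb P^N$. On $\mathbb C^N$ we regard $l$ as a tuple of affine functions. There is a smooth function $\psi$ on $U$ such that
$$\psi\ge\log\rho,\qquad\|d\psi\|\text{ is bounded},\qquad\psi=\log|l|+\text{const}\ \text{ near }U\setminus V.\tag{1}$$
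Indeed, $\omega=|l|^2/\rho^2$ extends smoothly to $\mathbb P^N$, and $\{\omega\le\eta\}\subset V$ for some $\eta>0$. Take $\psi=\log\rho+g(\omega)$, where $g\geq 0$ is smooth and equals $\frac12\log\omega+\text{const}$ for $\omega\ge\eta$.

The Levi form of $u$ vanishes on $\{v:df(v)\in\mathbb Cf\}$, which has codimension at most $r-1$. Likewise, if $l$ has $k+1$ components, the Levi form of $\log|l|$ vanishes on a subspace of codimension at most $k$.

Put $q=m-r-k+1$, and let $\gamma:(D^j,S^{j-1})\to(U,X)$ be continuous, with $0\le j<q$. We must deform $\gamma$ into $X$, keeping it fixed on $S^{j-1}$.

*Step 1. For any $0<\delta\le\delta_0$, we deform $\gamma$ into $\{|f|<\delta\}$.*

Let $l$ consist of the $k+1$ forms given for $K$. Choose $V$ with $\overline V\cap K=\emptyset$, and $\psi$ as in (1). Let $B>\log\delta$ be an upper bound for $u+\psi$ on the image of $\gamma$. By Lemma 1(a), the definition of $K$ and the compactness of $\overline V$, there is $\kappa_1>0$ such that
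$$\|du\|\ge\kappa_1\quad\text{on}\quad\{0<|f|\le\delta\}\ \cup\ \big(V\cap\{-\infty<u\le B+1\}\big).$$
Choose $0<\epsilon\le1$ with $\epsilon\|d\psi\|\le\kappa_1/2$, and put $h=u+\epsilon\psi\geq u$.

The set $\{h\le B+1,\ |f|\ge\delta\}$ is compact, and $\|dh\|\ge\kappa_1/2$ on the rest of $\{-\infty<h\le B+1\}$. The critical points of $h$ at levels at most $B+1$ lie outside $V$. Near them, the Levi form of $h$ vanishes on a subspace of codimension at most $r-1+k$.

Apply Lemma 2 with regular values $\alpha<\log\delta$ and $\beta\in(B,B+1)$. It deforms $\gamma$ into $\{h\le\alpha\}\subset\{|f|<\delta\}$.

*Step 2. We deform $\gamma$ into a thinner neighborhood of $X$.*

Now let $l$ consist of the $k$ forms given for $L$. Choose a new $V$ with $\overline V\cap L=\emptyset$, and a new $\psi$ as in (1). Put $A=(\nu+1)\sup\|d\psi\|$. By the definition of $L$, there is $0<\delta\le\delta_0$ such that
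$$\|du\|>A\quad\text{on}\quad V\cap\{0<|f|\le\delta\}.\tag{2}$$
By Step 1 we may assume that $|f|<\delta$ on the image of $\gamma$.

Let $R$ be the maximum of $\psi$ on this image. Choose a smooth function $\chi$ on $\mathbb R$ which vanishes on $(-\infty,R]$ and satisfies $0\le\chi'\le1$ and $\chi(\tau)\ge\tau-R-1$. This time put
$$h=u+(\nu+1)\chi(\psi).$$
Then $\|dh-du\|\le A$, and $e^h$ is at least a positive constant times $\rho^{\nu+1}|f|$. Lemma 1(b) therefore gives, for some $\kappa_2>0$,
$$\|dh\|\ge\kappa_2\,\rho^\theta e^{-\theta h}-A-1\quad\text{on }U\setminus X.\tag{3}$$

Since $h=u$ on the image of $\gamma$, this image lies in $\{h\le\beta\}$ for a regular value $\beta<\log\delta$. Condition (a) of Lemma 2 follows from (3). By (2), the critical points at levels at most $\beta$ lie outside $V$. Near them $\chi(\psi)$ is a function of the $k$ holomorphic functions $l$, so its Levi form vanishes on $\ker dl$. Thus (b) holds as well.

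Hence $\gamma$ can be deformed into $\{h\le\alpha\}$, for any regular value $\alpha<\beta$.

*Step 3. For $\alpha\ll0$, the set $\{h\le\alpha\}$ retracts onto $X$.*

By (3), for such $\alpha$ we have $\|dh\|\ge\kappa_3e^{-\theta h}$ on $\{-\infty<h\le\alpha\}$, with $\kappa_3>0$. Follow the field $-\nabla h/\|\nabla h\|^2$ from a point $x$ of this set. At time $\tau$ the value of $h$ is $h(x)-\tau$, and the speed is at most $\kappa_3^{-1}e^{\theta(h(x)-\tau)}$.

By completeness, the trajectory exists for all $\tau\ge0$ and converges to a point of $X$, uniformly in $x$. Its length is at most $(\theta\kappa_3)^{-1}e^{\theta h(x)}$, which tends to 0 as $x$ approaches a point of $X$. So the flow, extended by the identity on $X$, is a strong deformation retraction parametrized by $[0,\infty]$. This completes the deformation of $\gamma$.

If $K=L=\emptyset$, take $l$ empty and $V=\mathbb P^N$ in Steps 1 and 2. No critical points occur, so the argument works for every $j$. ∎

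## *Proof of Theorems 1 and 3*

Theorem 1 is the case $r=1$ of Theorem 3. Let $\mathcal G$ be the closure of
$$\{(a,t,\lambda,y,\xi):\ t\ne0,\ \lambda\in\mathbb C^r,\ y=f^{1/t}(a),\ \xi=\partial(\lambda\cdot f^{1/t})(a)\}.$$
It is an irreducible affine variety. Put $Z=\mathcal G\cap\{t=0,\ \xi=0\}$.

The set $M_c$ is the projection to the $a$-space of $Z\cap\{y=c,\ \lambda\ne0\}$. To obtain $L_c$, take instead the closure in affine space of the graph of the rational map $(\xi,y-c)/(\lambda\cdot(y-c))$ on $\mathcal G$, and project its part where $t=0$, $y=c$, $\lambda\ne0$. So both sets are constructible. Replacing $(a_j,s_j)$ by $(\zeta*a_j,s_j/\zeta)$ shows that they are cones.

Let $\Delta$ be the projection of $Z$ to the $(y,\lambda)$-space. It is stable under scaling of $\lambda$. The next lemma is a weighted form of the asymptotic Sard theorem; compare [KOS].

**Lemma 3.**

*For a general positive definite Hermitian form $\langle\ ,\ \rangle$ on $\mathbb C^r$, only finitely many $b\ne0$ satisfy $(b,\langle\,\cdot\,,b\rangle)\in\Delta$. If $r=1$, only finitely many of the sets $M_b$ are nonempty.*

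*Proof of Lemma 3.*

Let $Z'$ be a component of $Z$. In the normalized blow-up of $\mathcal G$ along $Z'$, choose a prime divisor $D$ mapping onto $Z'$. Near a general point of $D$ both varieties are smooth, and $t$ is a power of a local analytic equation $z$ of $D$.

The form $\lambda\cdot dy-\xi\cdot da$ vanishes on each level $z=\text{const}\ne0$, and hence on $D$. Since $\xi=0$ on $D$, the form $\lambda\cdot dy$ vanishes on $D$. So the image of $Z'$ in the $(y,\lambda)$-space is generically isotropic for $\sum d\lambda_i\wedge dy_i$. Hence $\dim\Delta\le r$. As $\Delta$ is stable under scaling of $\lambda$, this gives the second claim.

For the first claim, consider the map
$$(b,\langle\ ,\ \rangle,\zeta)\mapsto(b,\zeta\langle\,\cdot\,,b\rangle),\qquad b\neq0,\ \zeta\in\mathbb C^*.$$
It is a submersion. Indeed, for fixed $b$ the covectors $\langle\,\cdot\,,b\rangle$ fill an open part of the real hyperplane $\{\lambda\cdot b\in\mathbb R\}$, and $\zeta$ supplies the missing direction. The preimage of $\Delta$ thus has real codimension at least $2r$, and membership in it does not depend on $\zeta$. Since $b$ has $2r$ real parameters, the semialgebraic set of such $b$ is finite for a general form. ∎

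We may assume $c=0$. The sets $L_0$, $M_b$, $\Sigma_b$ are compatible with linear changes of coordinates in $\mathbb C^r$. So we may also assume that $C=\{b\ne0:(b,\bar b)\in\Delta\}$ is finite.

Let $N_0>\max w_i$ be a common multiple of the weights and put $m_i=N_0/w_i$. As in [DP], identify $\mathbb C^{n+1}$ with its image $U$ under
$$\phi(x)=(x_0,\dots,x_n,x_0^{m_0},\dots,x_n^{m_n}).$$
To a point $x$ attach $s=\rho(\phi(x))^{1/N_0}$ and $a=s^{-1}*x$. All coordinates of $a$ have modulus at most 1. If $x\to\infty$ along a sequence, then along a subsequence $a$ has a nonzero limit, again denoted by $a$, and $\phi(x)$ tends to
$$\pi(a)=[0:\dots:0:a_0^{m_0}:\dots:a_n^{m_n}].$$
The map $\pi$ is constant on the orbits of $\mathbb C^*$. So it sends a constructible cone of dimension $j\geq 0$, with its vertex removed, to a constructible set of dimension at most $j-1$.

If $x\in X_b$ and $\partial(\lambda\cdot f)(x)=0$, then $(t*x,t,\lambda,b,0)\in\mathcal G$ for all $t$, so $(b,\lambda)\in\Delta$. The same observation shows that $0\in M_b$ when $\Sigma_b\ne\emptyset$, and that the points at infinity of $\phi(\Sigma_b)$ lie in $\pi(M_b\setminus0)$. In particular
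$$\dim\Sigma_b\le\dim M_b.\tag{4}$$

Since $|\partial\phi/\partial x_i|=O(s^{N_0-w_i})$, the vectors $s^{w_i}\partial/\partial x_i$ have bounded length in the metric of $U$. At a point $x\notin X_0$ put $\lambda=\overline{f(x)}/|f(x)|$. Then $\lambda\cdot f(x)=|f(x)|$ and $du=\mathrm{Re}(\lambda\cdot df)/|f|$ at $x$. It follows that
$$|\partial(\lambda\cdot f^s)(a)|\le\text{const}\cdot|f(x)|\,\|du(x)\|.\tag{5}$$

A sequence defining a point of $L$ goes to infinity, by Lemma 1(b). By (5), its limit is in $\pi(L_0\setminus0)$.

Along a sequence defining a point of $K$, we may assume that $f\to b\ne0$. If the limit is a point of $U$, it is critical for $\bar b\cdot f$. If it is at infinity, we apply (5). In both cases $b\in C$, and the limit lies in $\phi(\Sigma_b)\cup\pi(M_b\setminus0)$.

Suppose $k_0\ge0$. Since $C$ is finite, $K$ and $L$ lie in projective varieties of dimensions at most $k_0$ and $k_0-1$. General linear forms then satisfy the hypothesis of the Proposition with $k=k_0$. If $k_0=-1$, both $K$ and $L$ are empty. In either case $(\mathbb C^{n+1},X_0)$ is $(n+1-r-k_0)$-connected, so $X_0$ is $(n-r-k_0)$-connected. ∎

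## *Proof of Theorem 2*

Let $a\in T(f)$. Euler's formula gives $f_d(a)=0$ and $e\,f_e(a)=d\cdot\lim\mu_jf_d(a_j)$. By Lemma 1(b) applied to $f_d$, we have $|f_d|=o(|\partial f_d|)$ at $a$. Since $\mu_j\partial f_d(a_j)$ is bounded, we get $f_e(a)=0$. Thus $T(f)\subset S(f)$.

Let $B_{\bf w}(f)$ be the set of limits of sequences $a_j$ for which $\partial f^{s_j}(a_j)$ is bounded, for some $s_j\to\infty$. Locally uniformly,
$$s^{-e}\partial f^s=s^{d-e}\partial f_d+\partial f_e+O(1/s).$$
As $e>0$, this gives $B_{\bf w}(f)\subset T(f)$.

Suppose that the weights are positive. Then $L_c\subset M_c\subset B_{\bf w}(f)$ for all $c$. By (4) we get $\dim\Sigma(f)\le k$ and $k_c\le k$, which proves (i) and (ii). For general $c$ the set $L_c$ is empty, by Lemma 3. If $\dim\Sigma(f)<k$, then $k_c\le k-1$ for such $c$, which proves (iii).

The last paragraph used only the inequality $\dim B_{\bf w}(f)\le k$. So the case of nonnegative weights follows from the next lemma.

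**Lemma 4.**

*Let ${\bf w}$ be nonnegative and ${\bf w}'=N{\bf w}+(1,\dots,1)$. For large $N$ we have $\dim B_{{\bf w}'}(f)\le\dim T(f)$, where $T(f)$ is formed with ${\bf w}$.*

*Proof of Lemma 4.*

The set $T(f)$ is stable under the ${\bf w}$-action, so its ideal $I$ is ${\bf w}$-homogeneous. For $g\ne0$ let $g^+$ be its top form for the ordinary degree. The forms $g^+$ with $g\in I$ generate an ideal $I^+$ whose zero set has dimension $\dim T(f)$.

Distinct ${\bf w}$-components of a polynomial share no monomial. Hence $I^+$ is generated by finitely many $g^+$ with $g\in I$ being ${\bf w}$-homogeneous. It suffices to show that each of these vanishes on $B_{{\bf w}'}(f)$ for large $N$.

Let such a $g$ have ${\bf w}$-degree $\delta$. Let $\mathcal H$ be the closure of $\{(a,\partial f^{1/t}(a),t):t\ne0\}$, formed with ${\bf w}$. Its part over $t=0$ projects to $B_{\bf w}(f)\subset T(f)$. By the Nullstellensatz, $g(a)^q=tP(a,\xi,t)$ on $\mathcal H$ for some $q\geq 1$ and some polynomial $P$. Substitute $a=t*x$ and $\xi_i=t^{-w_i}f_{x_i}(x)$, and compare the coefficients of $t^{q\delta}$. This gives a finite identity
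$$g^q=\sum c_{\alpha\beta}\,x^\alpha(\partial f)^\beta,\qquad{\bf w}\cdot(\alpha-\beta)<q\delta.\tag{6}$$

The top ${\bf w}'$-form of $g$ is $g^+$, of degree $\delta'=N\delta+\deg g$. For large $N$, every term of (6) satisfies ${\bf w}'\cdot(\alpha-\beta)<q\delta'$.

Take sequences defining $a\in B_{{\bf w}'}(f)$, and evaluate (6) at $x=s_j*a_j$, now for the ${\bf w}'$-action. There $x_i=O(|s_j|^{w_i'})$ and $f_{x_i}=O(|s_j|^{-w_i'})$. Dividing by $s_j^{q\delta'}$ and passing to the limit gives $g^+(a)=0$. ∎

## *Proof of the Corollary*

(i) By (4) and Theorem 3, it suffices to show that $M_c\subset S$ for all $c$. Take sequences defining $a\in M_c$, and drop the index $j$. Put $t=1/s$ and
$$P_i=t^{d_i}p_i^s=F_i+t^\delta G_i+O(t^{\delta+1}).$$
Let $\mu$ be the vector $(\lambda_is^{d_i})_i$ divided by its norm; we may assume that it converges. Since all $d_i>\delta$, along the sequence we have
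$$P_i=o(t^\delta),\qquad\sum\mu_i\,\partial P_i=o(t^\delta).$$
In the limit, $F_i(a)=0$ and $\sum\mu_i\partial F_i(a)=0$. Euler's formula gives
$$d_iP_i-\sum_l w_lx_l\,\partial P_i/\partial x_l=\delta\,t^\delta G_i+O(t^{\delta+1}).$$
Multiply by $\mu_it^{-\delta}$ and sum over $i$. In the limit $\sum\mu_iG_i(a)=0$, so $a\in S$.

(ii) Let $g$ be an equation of $H$, and let $p=(p_1,\dots,p_r)$ be the equations of $V$. The smooth variety $U=\{g=1\}\subset\mathbb C^{n+r+1}$ is a covering space of $\mathbb P^{n+r}\setminus H$. So it suffices to treat the pair $(U,X)$ for $f=p|_U$.

Consider a sequence in $U\setminus X$ going to infinity, with $f$ and $\|du\|$ bounded. Its limit lies in $V\cap H$, viewed in the hyperplane at infinity. With $\lambda=\bar f/|f|$, there are scalars $\zeta$ such that
$$\sum\lambda_i\partial p_i=\zeta\,\partial g+O(1/\rho).$$
By Euler's formula $\zeta$ is bounded, so the left side is $O(\rho^{d-1})$. If the limit were outside $V_{sing}$, the left side would have norm at least a positive constant times $\rho^{d}$. So the limit is in $V_{sing}\cap H$.

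The function $|f|^2$ has finitely many critical values, so this applies also to unbounded sequences of critical points of $u$. Thus $L$ and the part of $K$ at infinity lie in $V_{sing}\cap H$. Put $k=\dim(V_{sing}\cap H)+1$. The Proposition applies with $k$ general linear forms for $L$, and with the same forms together with the equation of the hyperplane at infinity for $K$. ∎

## Remarks.

(I) *The bounds are sharp.* Fix $1\le k\le n$ and put $q=n-k$. Consider
$$f=x+x^2y+Q(z),\qquad Q=z_1^2+\dots+z_q^2,$$
a suspension of Broughton's example [Br], as a polynomial on $\mathbb C^{n+1}$ with $k-1$ unused variables. Give $x,y$ the weight 2, the $z_i$ the weight 3 and the other variables the weight 1. Then $\Sigma(f)=\emptyset$ and $\dim S(f)=k$. The identity $f=xf_x-yf_y+\frac12\sum z_if_{z_i}$ shows that $M_b=\emptyset$ for $b\ne0$.

Up to the factor $\mathbb C^{k-1}$, the fiber $X_c$ is a smooth affine variety $Y_c$ of dimension $q+1$. It is the union of the open set $\{x\ne0\}\cong\mathbb C^*\times\mathbb C^q$ and the divisor $\mathbb C\times\{Q=c\}$.

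We claim that $\tilde H_q(Y_0;\mathbb Z)\ne0$. For $q=0$, the curve $Y_0$ is disconnected. For $q=1$, the function $\sqrt x$ defines a connected unramified double cover of $Y_0$. For $q\ge2$, the group $H_q(Y_0)=H_c^{q+2}(Y_0)$ maps onto the kernel of
$$H^q_c(\{Q=0\})\to H_c^{q+3}(\mathbb C^*\times\mathbb C^q).$$
For $q=2$ this is a map $\mathbb Z^2\to\mathbb Z$. For $q\ge3$ the target is zero. The source is then $H^{q-1}$ of the link of the cone, which is the unit tangent bundle of $S^{q-1}$, so it is $\mathbb Z$ or $\mathbb Z/2$. This proves the claim.

It follows that $\dim L_0=\dim M_0=\dim T(f)=k$. So the term $\dim L_c$ in Theorem 1 and the bound in Theorem 2(ii) are attained.

For $c\ne0$, the Euler characteristic of $Y_c$ is that of $S^{q-1}$, which is not 1. Hence $Y_c$ is not $(q+1)$-connected. So the term $\dim M_b-1$ and the bound in Theorem 2(iii) are attained.

Finally, the term $\dim\Sigma_b$ is attained by the hypersurface $x_0^2+\dots+x_q^2=1$ in $\mathbb C^{n+1}$.

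(II) *The general fiber does not control the special ones.* The earlier bounds might suggest that a special fiber is at most one step less connected than the general fiber. This is false, and the gap is unbounded.

Let $f=\sum_{i=1}^q(x_i^2+x_i^3y_i)$ on $\mathbb C^{2q}$, with $q\ge3$, and let $Y=\{x=0\}$. The fibers $X_c$ with $c\ne0$, and also $X_0\setminus Y$, are affine bundles over $\mathbb C^q\setminus0$. So they are homotopy equivalent to $S^{2q-1}$.

Along $Y\cong\mathbb C^q$, the fiber $X_0$ is locally the product of $Y$ with the quadric cone in (I). Since $Y$ is contractible, $H^q(X_0,X_0\setminus Y;\mathbb Z)$ is $H^{q-1}$ of the link of this cone, which is nonzero. Hence $H^q(X_0;\mathbb Z)\ne0$, although the general fiber is $(2q-2)$-connected. Example 2 shows an unbounded gap in the other direction.

(III) *Negative weights cannot be allowed.* For $f=x+x^2y+x^2y^2z$ and ${\bf w}=(2,-2,1)$ we have $d=2$, $e=1$ and $S(f)=T(f)=\emptyset$. Yet $X_0$ is disconnected.

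(IV) *Sums in separate variables.* For positive weights and polynomials $f$, $g$ in disjoint sets of variables, the definition gives
$$B_{({\bf w},{\bf w}')}(f+g)\subset B_{\bf w}(f)\times B_{{\bf w}'}(g)\subset T(f)\times T(g).$$
So if Theorem 2(ii) gives connectivity $\alpha$ for $f$ and $\beta$ for $g$, its proof shows that every fiber of $f+g$ is $(\alpha+\beta+2)$-connected, as for a join. The corresponding estimate in [DP, Remark (II)] is $\alpha+\beta+1$.

(V) *Transversality at infinity.* Take the usual weights and let $F(x,t)=t^d(f^{1/t}(x)-c)$. The logarithmic gradient in the definition of $L_c$ is then $\partial_xF/F$. Suppose that $\{t=0\}$ is transversal at $(a,0)$ to a Thom stratification of $\{F=0\}$. Then $|\partial F|=O(|\partial_xF|)$ at nearby points with $F\ne0$, so $|\partial_xF/F|\to\infty$ by Lemma 1(b). Hence $a$ lies neither in $L_c$ nor in any $M_b$ with $b\ne c$. Thus Theorem 1 also contains the classical bouquet theorem for arbitrarily singular hypersurfaces transversal to the hyperplane at infinity.
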